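\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\KSp}{\mathcal{K}Sp}

\title[From symmetric to genuine symmetric forms]
{From symmetric to genuine symmetric forms by a single surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlichting's theorem comparing the $L$-theory and the Hermitian $K$-theory of genuine symmetric forms with those of symmetric forms.
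It consists of a Koszul homology computation and one algebraic surgery on a Poincar\'e pair.
It applies to all regular Noetherian rings and separated schemes, whatever their ramification or Krull dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a scheme $X$ on which $2$ need not be invertible, symmetric bilinear forms extend from vector bundles to perfect complexes in two ways \cite{CDH1}, \cite{CHN}.
The first is the quadratic functor $Q^{gs}$ of {\em genuine symmetric} forms.
We write $L^{gs}(X)$ for its $L$-theory and $GW^{[r]}(X)$ for the Hermitian $K$-theory of its $r$-th shift.
For a commutative ring $R$, the spectra $GW^{[0]}(R)$ and $GW^{[2]}(R)$ deloop the classical $K$-theory spaces $\GW(R)$ and $\KSp(R)$ of symmetric and of symplectic forms \cite{HS}.
The second is the functor $Q^s$ of {\em symmetric} forms, defined by homotopy fixed points, with associated theories $L^s(X)$ and $KO^{[r]}(X)$.
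These satisfy d\'evissage and homotopy invariance on regular Noetherian schemes of finite dimension \cite{CHN}.

To transfer such properties to the classical theory, one has to control the effect of the natural map $Q^{gs}\to Q^s$.
For a regular ring of dimension $d$, it induces isomorphisms on $L_n$ for $n\geq d-1$ \cite[Theorem 6]{CDH3}.
Schlichting \cite{Sch} found a range that is independent of $d$.
We reprove his result in the following form; see Theorem \ref{thm:Ltext} in the text.

\begin{theorem}
\label{thm:L}
For every regular Noetherian domain $R$, the map
$$L^{gs}_n(R)\to L^s_n(R)$$
is bijective when $n\geq -1$ and injective when $n=-2$.
If $2\neq 0$ in $R$, it is also bijective when $n=-2$ and injective when $n=-3$.
\end{theorem}

Our proof works directly on schemes and yields the following; see Corollary \ref{cor:GWtext}.

\begin{theorem}
\label{thm:GW}
For every integral regular Noetherian separated scheme $X$ and every $r\in\Z$, the map
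$$GW^{[r]}_n(X)\to KO^{[r]}_n(X)$$
is bijective when $n\geq r-1$ and injective when $n=r-2$.
If $2\neq 0$ on $X$, it is also bijective when $n=r-2$ and injective when $n=r-3$.
\end{theorem}

These are \cite[Theorems 1.1 and 1.2]{Sch} with two hypotheses removed.
In \cite{Sch}, the Krull dimension is finite, and each stalk of mixed characteristic $(0,2)$ has to be weakly regular over a dvr, as happens for schemes over a field or smooth over a Dedekind domain.
Accordingly, the homotopy invariance of $\GW$ and $\KSp$ proved there holds for all regular Noetherian rings of finite dimension; see Corollary \ref{cor:htpy}.
\vspace{2ex}

The proof in \cite{Sch} is an induction on the dimension, modelled on proofs of the Gersten conjecture.
It uses flat excision, Zariski descent, the Cohen structure theorems, an explicit projective line formula, and low degree computations for dvrs and for $\Z[T]$.
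We use none of these, nor the dimension dependent bound of \cite{CDH3}.
Instead, one surgery removes the homology in positive degrees from the interior of a symmetric Poincar\'e pair (Proposition \ref{prop:surgery}).
The obstruction to making the new pair genuine then lies in a group that vanishes because Frobenius modulo $2$ has flat dimension at most one (Proposition \ref{prop:lift}).
Pairs without boundary give surjectivity, and pairs with boundary give injectivity.

Algebraic surgery is due to Ranicki \cite{Ran}, and surgery along truncations is used in \cite{Lur} and \cite[\S 1.3]{CDH3}.
In characteristic $2$, the flatness statement is the easy half of Kunz's theorem \cite{Kunz}.
The closest earlier work is Part III of Li's preprint \cite{Li}, which we describe from the outline in its introduction, without having examined its proofs.
There, symmetric classes with support are lifted to genuine ones by coconnective surgery and a grade bound for Frobenius.
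This is combined with a local comparison range, with results on negative groups of local rings, and with descent for the fibre of the comparison map.
Thus the idea of pairing surgery with Frobenius already occurs in \cite{Li}, and we claim no priority for it.
The point of this note is that, when carried out on Poincar\'e pairs over all of $X$, that single step proves the whole theorem, including its lowest degrees.
No supports, localisation sequences, descent for $L$-theory or computations of $L$-groups are needed.

\section{Some Tor computations}

{\em Throughout, $X$ is an integral regular Noetherian separated scheme.
We set $e=0$ if $2=0$ on $X$, and $e=1$ otherwise.}
\vspace{1ex}

We grade homologically, and tensor products and duals $E^*$ of complexes are derived.
For a complex or spectrum $E$, we write $E\leq a$ (respectively $E\geq a$) if its homology sheaves or homotopy groups vanish in degrees $>a$ (respectively $<a$).
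For quasi-coherent complexes $E\geq a$ and $E'\leq b$, the mapping spectrum satisfies
\begin{equation}
\label{eq:t}
\hom(E,E')\leq b-a,\hspace{4ex}\pi_{b-a}\hom(E,E')=\Hom(H_aE,H_bE'),
\end{equation}
and similarly for the internal hom.
As $X$ is regular, the perfect complexes are the bounded complexes with coherent homology.
In particular, their truncations are perfect.

We recall the two quadratic functors from \cite[Example 3.2.8, \S 4.2]{CDH1} and \cite[\S 3]{CHN}.
For a perfect complex $E$, one sets $Q^s(E)=\hom(E\otimes E,O_X)^{hC_2}$.
This maps to the Tate construction, which is exact in $E$ and is therefore represented by a quasi-coherent complex $T=T_X$:
$$\hom(E\otimes E,O_X)^{tC_2}\simeq\hom(E,T).$$
The functor $Q^{gs}$ is the pullback of $Q^s$ along $\tau_{\geq 0}T\to T$.
In other words, there is a fibre sequence
\begin{equation}
\label{eq:gs}
Q^{gs}(E)\longrightarrow Q^s(E)\longrightarrow \hom(E,\tau_{<0}T).
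\end{equation}
Both quadratic functors have the same bilinear part.
So a genuine form is non-degenerate exactly when its underlying symmetric form is.

For a commutative ring $R$, let $\Phi_R$ be the group $R/2$, made into an $R$-module by the ring homomorphism $R\to R/2$, $x\mapsto x^2$.
Its formation commutes with localisation.
If $X=\Spec R$, taking $E=R$ shows that $H_jT$ is the Tate cohomology $\hat H^{-j}(C_2,R)$ for the trivial action.
An element $x\in R$ acts on it by $x^2$, since the endomorphism $x$ of $E=R$ induces $x^2$ on $\hom(E\otimes E,R)=R$.
Hence
\begin{equation}
\label{eq:T}
H_jT=\begin{cases}0&\text{if $j$ is odd and $e=1$,}\\ \Phi_R&\text{otherwise.}\end{cases}
\end{equation}
For general $X$, we have $T_X|_U\simeq T_U$ on affine opens $U$.
Indeed, by (\ref{eq:T}) the $T_U$ are compatible with restriction, so they glue to a complex $T'$ on $X$.
The functors $U\mapsto\hom_U(E,T')$ and $U\mapsto\hom_U(E\otimes E,O_U)^{tC_2}$ satisfy Mayer-Vietoris and agree naturally on affine opens.
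By passage to a finite affine cover they agree on $X$, that is, $T'\simeq T_X$.

\begin{lemma}
\label{lem:flat}
If $X=\Spec R$, then the $R$-module $\Phi_R$ has flat dimension at most $e$.
\end{lemma}

\begin{proof}
Let $\wp$ be a prime ideal, and let $x_1,\dots,x_d$ be a regular system of parameters of $A=R_\wp$.
Both $x_1,\dots,x_d$ and $x_1^2,\dots,x_d^2$ are regular sequences, so their Koszul complexes are free resolutions.
The Koszul complex of the first with coefficients in $\Phi_A$ is that of the second with coefficients in the ordinary module $A/2$.
Thus, as abelian groups,
$$\Tor^R_i(k(\wp),\Phi_R)\cong\Tor_i^A(A/(x_1^2,\dots,x_d^2),A/2).$$
This vanishes for $i>e$, because $A/2$ has projective dimension at most $e$ over $A$.

Every module is a filtered union of finite iterated extensions of modules $R/\wp$ with $\wp$ in its support.
So, if the lemma fails, there is a prime $\wp$ with $\Tor_i^R(R/\wp,\Phi_R)\neq0$ for some $i>e$.
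Choose $\wp$ maximal with this property.
All primes in the support of $M=k(\wp)/(R/\wp)$ strictly contain $\wp$, whence $\Tor^R_{i+1}(M,\Phi_R)=0$.
Then $\Tor_i^R(R/\wp,\Phi_R)$ injects into $\Tor_i^R(k(\wp),\Phi_R)=0$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:vanish}
If $N\leq0$ is a perfect complex on $X$, then $\pi_0\hom(N^*,\tau_{<0}T)=0$.
\end{corollary}

\begin{proof}
We have $\hom(N^*,\tau_{<0}T)\simeq\hom(O_X,N\otimes\tau_{<0}T)$.
By (\ref{eq:t}), it is enough to show $N\otimes\tau_{<0}T\leq-1$, and for this we may take $X$ affine.
By (\ref{eq:T}) and Lemma \ref{lem:flat}, the module $H_{-1}T$ is flat (possibly zero), and every $H_jT$ has flat dimension at most $1$.
Therefore
$$(H_iN)[i]\otimes (H_jT)[j]\leq-1\hspace{4ex}\text{for all $i\leq0$ and $j\leq-1$.}$$
The claim follows by taking finite extensions and then the filtered colimit $\tau_{<0}T=\operatorname{colim}_k\tau_{\geq-k}\tau_{<0}T$.
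\end{proof}

\section{Surgery and the lifting of Poincar\'e pairs}

We start with the formal notions that we need; they make sense in any Poincar\'e $\infty$-category \cite[\S 2.3]{CDH1}.
Let $Q$ be $Q^{gs}$ or $Q^s$, and write $Q^{[r]}=\Sigma^rQ$.
An {\em $n$-dimensional Poincar\'e object} is a perfect complex $C$ with a form in $\Omega^\infty Q^{[-n]}(C)$ that induces an equivalence $C\simeq C^*[-n]$.
The group $L_n$ is the set of cobordism classes of such objects.

The metabolic category of $Q^{[1-n]}$ is the category of arrows $f:C\to B$ of perfect complexes, with quadratic functor and duality
$$f\mapsto\fib\left(Q^{[1-n]}(B)\to Q^{[1-n]}(C)\right),\hspace{4ex}
f\mapsto\left(\fib(f)^*[-n]\to B^*[1-n]\right).$$
Its Poincar\'e objects are the {\em $n$-dimensional Poincar\'e pairs}.
Such a pair $(f,q,h)$ consists of an $(n-1)$-dimensional Poincar\'e object $(B,q)$, a map $f:C\to B$, and a null-homotopy $h$ of $f^*q$ that induces an equivalence
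\begin{equation}
\label{eq:Lefschetz}
C\simeq N^*[-n],\hspace{4ex}\text{where }N=\fib(f).
\end{equation}
We call $(B,q)$ the {\em boundary} and $N$ the {\em interior} of the pair.
A Poincar\'e object is zero in $L_{n-1}$ if and only if it is the boundary of a pair.
On the full subcategory of arrows $C\to0$, the metabolic structure is $Q^{[-n]}$.
So the pairs with zero boundary are the $n$-dimensional Poincar\'e objects.
For an arbitrary pair, restriction along $(N\to0)\to(C\to B)$ gives a possibly degenerate form
$$\psi\in\Omega^\infty Q^{[-n]}(N).$$

{\em Algebraic surgery} is the following construction; see \cite{Ran}, \cite[\S 2.4]{CDH2}, \cite[\S 1.1]{CDH3}.
Let $P$ be a Poincar\'e object in a Poincar\'e $\infty$-category with duality $D$.
Suppose we are given a map $W\to P$ and a null-homotopy of the restricted form on $W$.
This trivialises the composite $W\to P\simeq DP\to DW$, and
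$$P'=\fib(P/W\to DW)$$
is a Poincar\'e object, cobordant to $P$ through $P\leftarrow\fib(P\to DW)\to P'$.
Here $P/W$ is the cofibre.
The construction commutes with Poincar\'e functors.

Now take an $n$-dimensional pair and a map $W\to N$ of perfect complexes such that $\psi|_W$ is zero in $\pi_nQ(W)$.
Choose a null-homotopy, and do surgery in the metabolic category along $(W\to0)\to(N\to 0)\to(C\to B)$.
The new pair has the same boundary, since passage to the boundary is a Poincar\'e functor that annihilates $W\to0$.
The dual of $W\to0$ is $W^*[-n]\to0$, and $f\mapsto\fib(f)$ is exact.
So the new interior is
\begin{equation}
\label{eq:newN}
N'=\fib\left(N/W\to W^*[-n]\right),
\end{equation}
where the composite $N\to N/W\to W^*[-n]$ is the adjoint $N\to N^*[-n]$ of $\psi$ followed by restriction to $W$.
If $B=0$, this is ordinary surgery on a Poincar\'e object, and it preserves the class in $L_n$.

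\begin{proposition}
\label{prop:surgery}
Let $n\geq-1-e$.
Every $n$-dimensional Poincar\'e pair for $Q^s$ can be changed by one such surgery into a pair with interior $N'\leq0$.
\end{proposition}

\begin{proof}
Let $W\geq1$ be perfect.
Then $W\otimes W\geq2$, and $H_2(W\otimes W)$ is the ordinary tensor square of $H_1W$, with $C_2$ acting by the signed switch.
Homotopy fixed points preserve upper bounds and give the invariants in the top degree.
Hence, by (\ref{eq:t}),
\begin{equation}
\label{eq:QW}
Q^s(W)\leq-2,\hspace{4ex}\pi_{-2}Q^s(W)=\{\text{skew-symmetric forms on }H_1W\}.
\end{equation}
Also $W^*[-n]\leq-1-n\leq1$.
So, after a surgery along such a $W$, the long exact sequence of (\ref{eq:newN}) gives
\begin{equation}
\label{eq:ker}
H_iN'=\ker\left(H_i(N/W)\to H_i(W^*[-n])\right)\hspace{4ex}\text{for }i\geq1.
\end{equation}

If $n\geq-1$, take $W=\tau_{\geq1}N$.
The surgery is possible since $\pi_nQ^s(W)=0$, by (\ref{eq:QW}).
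As $N/W\leq0$, we obtain $N'\leq0$ from (\ref{eq:ker}).

There remains the case $n=-2$, in which the function field $F$ of $X$ has characteristic $\neq2$.
By (\ref{eq:QW}), the restriction of $\psi$ to $\tau_{\geq1}N$ is a skew-symmetric form $b$ on the coherent sheaf $M=H_1N$.
Choose a maximal totally isotropic subspace $I_F$ of the generic stalk $M_F$.
Since $b$ is alternating on $M_F$, any vector orthogonal to $I_F$ lies in $I_F$, by maximality.
Let $I\subset M$ be the coherent subsheaf of sections whose generic germ lies in $I_F$.
Then $b$ vanishes on $I$, because $O_X$ is torsion free, and any section of $M$ orthogonal to $I$ lies in $I$.
That is, $I^\perp=I$.
Take
$$W=\fib\left(\tau_{\geq1}N\to(M/I)[1]\right).$$
Then $W\geq1$ and $H_1W=I$, so $\psi|_W=0$ by (\ref{eq:QW}), and the surgery is possible.
Moreover, $N/W\leq1$ and $H_1(N/W)=M/I$.
By (\ref{eq:ker}), we have $N'\leq1$ and
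$$H_1N'=\ker\left(M/I\stackrel{\pm b}{\longrightarrow}\mathcal{H}om(I,O_X)\right)=I^\perp/I=0.$$
Thus $N'\leq 0$ in this case too.
\end{proof}

\begin{proposition}
\label{prop:lift}
Let $(f:C\to B,q,h)$ be an $n$-dimensional Poincar\'e pair for $Q^s$ with interior $N\leq0$.
Then every lift $\tilde q$ of $q$ to a genuine form extends to a lift $(f,\tilde q,\tilde h)$ of the pair to a Poincar\'e pair for $Q^{gs}$.
\end{proposition}

\begin{proof}
The form $f^*\tilde q$ and the null-homotopy $h$ of its image define a point in the fibre of
$$\Omega^\infty(Q^{gs})^{[1-n]}(C)\to\Omega^\infty(Q^s)^{[1-n]}(C).$$
By (\ref{eq:gs}) and (\ref{eq:Lefschetz}), this fibre is
$$\Omega^\infty\hom(C[n],\tau_{<0}T)\simeq\Omega^\infty\hom(N^*,\tau_{<0}T),$$
which is connected by Corollary \ref{cor:vanish}.
A path from our point to the base point is a null-homotopy $\tilde h$ of $f^*\tilde q$ together with an identification of its image with $h$.
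The pair $(f,\tilde q,\tilde h)$ is non-degenerate because $(f,q,h)$ is.
\end{proof}

\section{Comparison and homotopy invariance}

\begin{theorem}
\label{thm:Ltext}
The map $L^{gs}_n(X)\to L^s_n(X)$ is bijective for $n\geq-1-e$ and injective for $n=-2-e$.
\end{theorem}

\begin{proof}
Let $n\geq-1-e$.
We show that the map is surjective in degree $n$ and injective in degree $n-1$.

A class in $L_n^s(X)$ is represented by an $n$-dimensional pair with zero boundary.
By Proposition \ref{prop:surgery}, we may assume that its interior is $\leq0$.
By Proposition \ref{prop:lift} with $\tilde q=0$, it then lifts to a genuine Poincar\'e object.

Let $(B,\tilde q)$ represent an element of the kernel of $L^{gs}_{n-1}(X)\to L^s_{n-1}(X)$.
Its underlying symmetric Poincar\'e object is the boundary of an $n$-dimensional pair for $Q^s$.
By Proposition \ref{prop:surgery}, we may assume that the interior of this pair is $\leq0$.
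By Proposition \ref{prop:lift}, the object $(B,\tilde q)$ is then the boundary of a pair for $Q^{gs}$, so its class is zero.
\end{proof}

The remaining two statements are deduced as in \cite[\S 4]{Sch}.

\begin{corollary}
\label{cor:GWtext}
The map $GW^{[r]}_n(X)\to KO^{[r]}_n(X)$ is bijective for $n\geq r-1-e$ and injective for $n=r-2-e$.
\end{corollary}

\begin{proof}
For Poincar\'e $\infty$-categories, there is a natural fibre sequence $K_{hC_2}\to GW\to L$ whose first term depends only on the category and its duality \cite[Main Theorem]{CDH2}.
There is also a natural equivalence $L(Q^{[r]})\simeq\Sigma^rL(Q)$ \cite{CDH2}.
So the cofibre of $GW^{[r]}(X)\to KO^{[r]}(X)$ is the $r$-fold suspension of the cofibre of $L^{gs}(X)\to L^s(X)$.
By Theorem \ref{thm:Ltext}, the latter has no homotopy in degrees $\geq-1-e$.
\end{proof}

\begin{corollary}
\label{cor:htpy}
If $X$ has finite Krull dimension, then $GW_n^{[r]}(X)\to GW_n^{[r]}(\aaa^1_X)$ is bijective for $n\geq r-2-e$.
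In particular, $\GW(R)\simeq\GW(R[t])$ and $\KSp(R)\simeq\KSp(R[t])$ for every regular Noetherian ring $R$ of finite Krull dimension.
\end{corollary}

\begin{proof}
Restriction to the zero section is a left inverse of the map in question, so it suffices to see that this restriction is injective.
By Corollary \ref{cor:GWtext}, the group $GW_n^{[r]}(\aaa^1_X)$ embeds in $KO_n^{[r]}(\aaa^1_X)$.
The latter restricts isomorphically to $KO_n^{[r]}(X)$, by homotopy invariance of $KO$ on finite dimensional regular Noetherian schemes \cite[Theorem 6.3.1]{CHN}.
For the last assertion, write $R$ as a finite product of domains and take $r=0,2$ and $n\geq0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:Ltext} applies equally to forms with values in a line bundle, since the estimate $N\otimes\tau_{<0}T\leq-1$ is local.
It also applies to the category of perfect complexes supported on a closed subset of codimension $\geq c$.
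For $W\geq1$ in that category, we have $W^*\leq-1-c$ and $Q^s(W)\leq-2-c$, because $\mathcal{E}xt^i(M,O_X)=0$ for $i<c$ and every coherent sheaf $M$ with such support.
So the surgery along $\tau_{\geq1}N$ works for $n\geq-1-c$.
The comparison map on the $L$-groups of that category is therefore bijective for $n\geq-1-c$ and injective for $n=-2-c$.
\end{remark}

\end{document}
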